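\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Pic}{\mathfrak{Pic}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfR}{\mathsf R}
\DeclareMathOperator{\Aut}{Aut}

\title{A formula for $\DR(L)\lambda_g$ on the Picard stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a formula for the product of $\lambda_g$ with the double ramification cycle of an arbitrary line bundle on an arbitrary family of nodal curves. The formula is a sum over rooted trees and contains no Hodge classes. Its simplest case is the expression for $\DR_g(a,-a)\lambda_g$ conjectured by Buryak, Hern\'andez Iglesias and Shadrin, and the new cases include all twisted double ramification cycles. The proof extends the master relation to the universal Picard stack and does not use virtual localization. We also show that for $g\ge3$ there is no tree formula with $\lambda_g$ replaced by $\lambda_j$, $0\le j<g$.
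\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classes $\DR_g(a_1,\dots,a_n)\lambda_g$ are the geometric input of Buryak's double ramification hierarchies~\cite{Bur}. Comparing these hierarchies with those of Dubrovin and Zhang led to the conjectures of~\cite{BGR,BS}, which express such classes through trees decorated by psi classes only. The basic example is the formula of Buryak, Hern\'andez Iglesias and Shadrin~\cite{BHIS} for $\DR_g(a,-a)\lambda_g$ as an alternating sum of chains, or bamboos. They conjectured it and showed that it is equivalent to the one point case of the conjecture in~\cite{BGR}.

All these conjectures are now theorems. The bamboo formula was proved by Gubarevich in the Gorenstein quotient~\cite{Gub} and by Buryak and Shadrin in full~\cite{BS}. For any number of points, Blot, Lewa\'nski and Shadrin reduced the conjectures to their master relation~\cite{BLS}, which Blot, Sauvaget and Shadrin proved by virtual localization~\cite{BSS}. These results concern the line bundles $\cO(\sum a_ip_i)$. A double ramification cycle $\DR(L)$, however, is attached to every line bundle $L$ of degree zero on a family of nodal curves~\cite{BHPSS}. Examples are the cycles with a target variety~\cite{JPPZ} and the twisted cycles, which compute the classes of strata of differentials and define the hierarchies of~\cite{BR,BRS}.

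Here we extend the bamboo formula to $\DR(L)\lambda_g$ with no condition on the curves or on the line bundle (Theorem~\ref{thm:main}), and we prove the master relation in the same generality (Theorem~\ref{thm:master}). The argument is independent of the known cases. It rests on a formula with a single term (Theorem~\ref{thm:oneterm}): after a twist of $L$ at the separating nodes, $\DR(L)\lambda_g$ is the Chern class $c_{2g}\big(R\pi_*(L\otimes\omega_\pi)-R\pi_*L\big)$. The trees appear when the twist is undone. One might finally hope to drop the factor $\lambda_g$, or to replace it by another Hodge class. We prove that this is impossible for $g\ge3$ (Theorem~\ref{thm:sharp}).

\subsection*{Organization of the paper}
Section~\ref{sec:formula} contains the statements and their relation to the earlier formulas. In Section~\ref{sec:proofs} we treat first line bundles of small multidegree, then line bundles of degree zero on all tails, and then the general case.

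\section{The formula and related statements}\label{sec:formula}

\subsection{Notation}\label{sec:notation}
We work over $\mathbb C$, and Chow groups have rational coefficients. A \emph{family} is a flat proper family $\pi\colon C\to S$ of connected nodal curves of genus $g$ over a scheme of finite type, together with disjoint markings $p_1,\dots,p_m$ in the smooth locus and a line bundle $L$ on $C$. No stability is assumed. (If $(g,m)=(1,0)$, we assume that the smooth locus has a section.) Families are parametrized by the smooth stack $\Pic_{g,m}$, and we use its operational Chow ring~\cite[Section~2]{BHPSS}. Thus an identity on $\Pic_{g,m}$ is an identity of operators on $A_*(S)$ for every family. In particular, it gives an identity in $A^*(\oM_{g,n})$ for every line bundle on the universal curve. Put
\[
\xi\coloneqq c_1(L),\qquad K\coloneqq c_1\big(\omega_\pi(p_1+\dots+p_m)\big),\qquad \eta_r\coloneqq\pi_*(K\xi^r),
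\]
so that $\eta_r$ has codimension $r$. For a section $p$ in the smooth locus, put $\xi_p\coloneqq p^*\xi$ and $\psi_p\coloneqq p^*c_1(\omega_\pi)$. The Hodge bundle is $\mathbb E$, and $\lambda_j=c_j(\mathbb E)$. We write $X_c$ for the codimension $c$ part of a class $X$.

For $L$ of degree zero, $\DR(L)$ is the codimension $g$ class defined by the closure, in the Picard stack, of the locus of trivial line bundles on smooth curves~\cite[Section~3]{BHPSS}. It is independent of the markings. It does not change if $L$ is dualized, tensored with a line bundle from the base, twisted by one side of a separating node, or pulled back along a contraction of rational components~\cite[Section~0.6]{BHPSS}.

For $m\ge1$, a \emph{rooted tree of type $(g,m)$} is a tree $T$ with $m$ legs, all attached to one vertex called the root. Each vertex $v$ has a genus $g_v\ge0$, with $\sum g_v=g$, and a degree $\delta_v\in\mathbb Z$. Let $j_T\colon\Pic_T\to\Pic_{g,m}$ be the corresponding boundary map. Over $\Pic_T$ the curve is glued from families $C_v$ with $\deg L|_{C_v}=\delta_v$. The markings of $C_v$ are all the legs and half-edges at $v$, and $\eta_r(v)$ denotes the class $\eta_r$ of $C_v$.

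Let $T_v$ be the subtree formed by $v$ and its descendants. If an edge $e$ leaves $v$, that is, joins $v$ to a child $w$, we put $a(e)\coloneqq\sum_{x\in T_w}\delta_x$, and we write $\xi_e,\psi_e$ for the classes at the marking of $C_v$ given by $e$. In each sum over trees below, only finitely many terms act nontrivially on a given family.

\subsection{The formula}
To a vertex $v$ of a rooted tree we assign the class
\begin{equation}\label{eq:vertex}
\Psi(v)\coloneqq\exp\bigg(\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\,\eta_r(v)\bigg)\prod_{e\text{ leaving }v}\frac1{1+\xi_e-a(e)\psi_e}.
\end{equation}
Define
\begin{equation}\label{eq:B}
\sfB^g(L)\coloneqq\sum_T\frac{(-1)^{|E(T)|}}{|\Aut T|}\prod_{e\in E(T)}a(e)\ \sum_{(d_v)}j_{T*}\prod_{v}\Psi(v)_{d_v}.
\end{equation}
Here $T$ runs over the rooted trees of type $(g,1)$, and the integers $d_v\ge0$ are subject to
\begin{equation}\label{eq:ineq}
|E(T_v)|+\sum_{w\in T_v}d_w\ \ge\ 2\sum_{w\in T_v}g_w
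\end{equation}
for every vertex $v$, with equality at the root. So $\sfB^g(L)$ has codimension $2g$.

\begin{theorem}\label{thm:main}
For every $g\ge0$ and every family with one marking $p$ and a line bundle $L$ of any degree $d$, we have
\[
\DR\big(L(-dp)\big)\lambda_g=\sfB^g(L).
\]
\end{theorem}

A \emph{tail} of a pointed nodal curve is a connected subcurve that carries no markings and meets the rest of the curve in exactly one point. We call $L$, or the family, \emph{neutral} if $L$ has degree zero on every tail of every fibre. For $m=0$ we also require $\deg L=0$. Every line bundle of degree zero becomes neutral after a twist at the separating nodes, and this does not change $\DR(L)$. For neutral line bundles we need neither trees nor a marking.

\begin{theorem}\label{thm:oneterm}
For a neutral family without markings,
\[
\DR(L)\lambda_g=\Big[\exp\pi_*\big(c_1(\omega_\pi)\log(1+c_1(L))\big)\Big]_{2g},
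\]
and the codimension $2g-1$ part of the exponential vanishes.
\end{theorem}

Lemma~\ref{lem:F} identifies the exponential with the total Chern class of $R\pi_*(L\otimes\omega_\pi)-R\pi_*L$.

\subsection{Relation to the earlier formulas}
Let $n\ge1$, $2g-2+n>0$, and let $k,a_1,\dots,a_n$ be integers with $\sum a_i=k(2g-2+n)$. The twisted double ramification cycle $\DR^k_g(a_1,\dots,a_n)\in A^g(\oM_{g,n})$ is the class $\DR$ of $\omega_{\log}^{-k}(\sum a_ip_i)$, where $\omega_{\log}=\omega_\pi(p_1+\dots+p_n)$. For $k=0$ it is the usual cycle $\DR_g(a_1,\dots,a_n)$, see~\cite[Theorem~1]{BHPSS}.

\begin{corollary}\label{cor:twisted}
The class $\DR^k_g(a_1,\dots,a_n)\lambda_g$ is given by~\eqref{eq:B} and~\eqref{eq:ineq}, where $T$ now runs over the stable trees of genus $g$ with $n$ legs, rooted at the vertex of the first leg, and
\[
\Psi(v)=\exp\bigg(-\sum_{r\ge1}\frac{k^r\kappa_r(v)}r\bigg)\prod_{\substack{\text{legs }i\ne1\\ \text{at }v}}\frac1{1-a_i\psi_i}\ \prod_{e\text{ leaving }v}\frac1{1-a(e)\psi_e}.
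\]
If $e$ cuts off from the root a subtree of genus $h$ with set of legs $I$, then $a(e)=\sum_{i\in I}a_i-k(2h-1+|I|)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the universal curve with the single marking $p_1$ and $L=\omega_{\log}^{-k}(\sum_{i\ge2}a_ip_i)$, which has degree $-a_1$. The map from $\oM_{g,n}$ to the stack of one-pointed nodal curves is smooth. Hence the sum over rooted trees pulls back to the sum over stable trees. Since $c_1(\omega_{\log})$ vanishes along the nodes and the markings, we have $\xi_e=0$ and
$\eta_r(v)=(-k)^r\kappa_r(v)-\sum_i(-a_i\psi_i)^r$, where $i\neq1$ runs over the legs at $v$.
\end{proof}

Take $k=0$ and $(a_1,a_2)=(-a,a)$. An edge has $a(e)=a$ if it separates the two legs, and $a(e)=0$ otherwise. So only bamboos remain. Subtracting~\eqref{eq:ineq} from the equality at the root, we find
\[
\DR_g(-a,a)\lambda_g=a^{2g}\sum_{r=1}^g(-1)^{r-1}\sum_{g_i,\,d_i}\psi_2^{d_1}|_{\oM_{g_1,2}}\diamond\dots\diamond\psi_2^{d_r}|_{\oM_{g_r,2}}.
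\]
Here $\diamond$ glues the second point of a factor to the first point of the next. The conditions are $g_i\ge1$, $\sum g_i=g$, $\sum d_i+r-1=2g$, and $d_1+\dots+d_\ell+\ell\le2(g_1+\dots+g_\ell)$ for $\ell<r$. This is the formula of~\cite{BHIS}, term by term.

For $k=0$ and general $n$, Corollary~\ref{cor:twisted} is a version without level structures of the formula of~\cite{BLS,BSS}, and it can be deduced from~\cite{BSS} by the argument of Section~\ref{sec:trees}. For $k\ne0$ it is, to our knowledge, new.

\begin{remark}
On $\oM_{1,2}$ and $\oM_{2,1}$ only the tree with one vertex contributes. On $\oM_{1,2}$ it gives $a_2^2\psi_2^2-ka_2\kappa_1\psi_2+\frac{k^2}2(\kappa_1^2-\kappa_2)$, which has degree $(a_2-k)^2/24$. On $\oM_{2,1}$ it gives $[\exp(-\sum k^r\kappa_r/r)]_4$, which has degree $k^4/720$. Both numbers agree with Pixton's formula~\cite{BHPSS}.
\end{remark}

\subsection{The master relation}
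We use series $X=\sum_cX_cu^{N-c}$ in a formal variable $u$, with $X_c$ of codimension $c$. Fractions are expanded in $u^{-1}$, and $[X]_-$ is the sum of the terms with negative powers of $u$. For any family put
\[
\sfF(C,L)\coloneqq u^{2g-2+m}\exp\pi_*\big(K\log(1+\xi/u)\big),
\]
and for a family of degree $d$ with one marking $p$ put
\[
\sfP(C,L)\coloneqq\frac{\DR(L(-dp))\lambda_g}{u+\xi_p+d\psi_p}.
\]
In such expressions we also write $L$ for its restriction to a subcurve. A \emph{star} is a rooted tree all of whose edges leave the root; there may be no edges. We denote its root family by $C_0$ and the family at the other end of an edge $e$ by $C_e$. For $m\ge1$ set
\begin{equation}\label{eq:Xi}
\Xi(C,L)\coloneqq\sum_{\substack{\text{stars }T\\ \text{of type }(g,m)}}\frac1{|\Aut T|}\,j_{T*}\bigg(\sfF(C_0,L)\prod_{e\in E(T)}\frac{-a(e)\,\sfP(C_e,L)}{u+\xi_e-a(e)\psi_e}\bigg).
\end{equation}

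\begin{theorem}\label{thm:master}
On $\Pic_{g,m}$ we have $[\Xi]_-=\sfP$ if $m=1$, and $[\Xi]_-=0$ if $m\ge2$.
\end{theorem}

For $L=\cO(\sum a_ix_i)$ on the universal curve over $\oM_{g,m+n}$, where $x_1,\dots,x_n$ are the $n$ further points, this is the master relation of~\cite{BLS,BSS}, up to the sign of $u$. Theorem~\ref{thm:master} also evaluates the tree sum in all higher codimensions.

\begin{corollary}\label{cor:all}
Let $m\ge1$ and $c\ge2g-1+m$. Form the sum~\eqref{eq:B} over the rooted trees of type $(g,m)$, imposing~\eqref{eq:ineq} at the non-root vertices and $|E(T)|+\sum d_v=c$. The result is $(-\xi_p-d\psi_p)^{c-2g}\,\DR(L(-dp))\lambda_g$ if $m=1$, and zero if $m\ge2$.
\end{corollary}

\subsection{The other Hodge classes}
A \emph{tree class} on $\oM_{g,n}$ is a linear combination of boundary strata whose graphs are trees, decorated by monomials in psi and kappa classes. For example, $\lambda_g$ is a tree class~\cite{PS}. A formula like~\eqref{eq:B} for $\DR(L)\lambda_j$, with any coefficients, would make every $\DR_g(a_1,\dots,a_n)\lambda_j$ a tree class.

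\begin{theorem}\label{thm:sharp}
Let $g\ge3$. Then $\DR_g(1,-1)$ is not a tree class, and neither is $\DR_g(1,\dots,1,-g)\lambda_j$ for $1\le j\le g-1$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Changing the family}
An identity of operational classes can be checked on the fundamental classes of smooth quasi-projective varieties $S$. Moreover, $S$ can be replaced by a smooth quasi-projective alteration, that is, a proper generically finite cover. In this subsection and the next, $S$ is such a variety.

A \emph{modification} of a family is a morphism $\rho\colon C'\to C$ of families of nodal curves over $S$, compatible with the given sections, which is an isomorphism on the generic fibre and contracts trees of rational curves in the other fibres. We equip $C'$ with $\rho^*L$.

A modification does not change $\lambda_g$, $\DR(L)$ or $\xi_p$. It does not change $\sfF$ either. Indeed, the contracted curves map to a locus of codimension at least two in $C$, so $\rho_*(K'\cap[C'])=K\cap[C]$, and the projection formula applies. If $m\ne1$, a modification of a neutral family is neutral. To see this, let $Y$ be a tail of a fibre of $C'$. Then $Y$ is contracted, or $\rho(Y)$ is a tail, or the complement of $Y$ is contracted. The last case forces $m=0$, and then the degree on $Y$ is $\deg L=0$.

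For a subcurve $Z$ of a nodal curve, let $k_Z$ be the number of points where it meets the rest of the curve. We call $L$ \emph{small} if $|\deg L|_Z|\le k_Z/2$ for every subcurve $Z$ of every fibre. A small line bundle has degree zero and is neutral. Being small and being neutral are open conditions.

We need one result on compactified Jacobians~\cite{Est,KP}, in the form described in~\cite[Section~1.6]{HMPPS}. Let $N\ge1$ and $2g-2+N>0$, and choose a nondegenerate stability condition of degree zero close to $0$. The stable line bundles on quasi-stable $N$-pointed curves, trivialized along the first marking, form a proper Deligne--Mumford stack. Over $\mathcal M_{g,N}$ it is the universal Jacobian, and all the line bundles that it parametrizes are small. Here a quasi-stable curve is a stable curve with some nodes replaced by a projective line, on which the line bundle has degree one.

\begin{lemma}\label{lem:models}
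Consider a family over $S$ with some given disjoint sections in the smooth locus, including the markings.
\begin{enumerate}
\item After an alteration, it has a modification that is stable with respect to a nonempty set of sections containing the given ones. In particular, this modification is projective.
\item If the family is projective, it is pulled back, with its sections, from a projective family over a smooth quasi-projective variety $H$ that is smooth over the stack of nodal curves. The generic fibre over $H$ is smooth. If the original family is neutral, the family over $H$ can be chosen neutral.
\item If the generic fibre is smooth and $\deg L=0$, then after an alteration there are a projective modification and a small line bundle $L'$ on it that is isomorphic to $L$ on the generic fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The argument is standard, cf.~\cite{dJ}. \'Etale locally on $S$ we can add sections that make the curve stable. After a finite cover we can do so Zariski locally, by nonempty sets $\Sigma_i$ of sections over open sets $U_i$ covering $S$. The generic fibre is stable with respect to the union $\Sigma$ of the $\Sigma_i$. After an alteration it therefore extends to a stable $\Sigma$-pointed curve $C'$ over $S$. Over $U_i$, the stabilization of $(C',\Sigma_i)$ is generically isomorphic to $(C,\Sigma_i)$. The isomorphism extends over $U_i$, because $U_i$ is normal and the stack of stable curves is separated. The resulting contractions $C'|_{U_i}\to C|_{U_i}$ agree generically, so they glue.

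(2) Choose a line bundle $A$ on $C$ such that $A$ and $A\otimes L$ are very ample and have no $H^1$ on the fibres. They embed $C$ in $S\times\mathbb P^a\times\mathbb P^b$, with $L=\cO(-1,1)$. Consider the Hilbert scheme of pointed connected nodal curves in $\mathbb P^a\times\mathbb P^b$ on which $\cO(1,0)$ and $\cO(0,1)$ have no $H^1$. By the Euler sequence, the tangent bundle of $\mathbb P^a\times\mathbb P^b$ has no $H^1$ on these curves. So this scheme is smooth over the stack of nodal curves. Let $H$ be the component that receives $S$, or, in the neutral case, its open subset where $\cO(-1,1)$ is neutral.

(3) Apply (1). Then $L$ defines a rational map from $S$ to the proper stack described above, which becomes a morphism after an alteration. The universal quasi-stable curve and its line bundle pull back to the required modification and to $L'$.
\end{proof}

\subsection{Small line bundles}
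For a class $W$ in $K$-theory write $e_u(W)\coloneqq\sum_cc_c(W)u^{\operatorname{rk}W-c}$. For $L=\cO$, part (4) of the next lemma is Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$, see~\cite{Mum}. The same cancellation underlies quantum Serre duality~\cite{CG}.

\begin{lemma}\label{lem:F}
The series $\sfF$ has the following properties, of which the first three hold over any base.
\begin{enumerate}
\item Twisting $L$ by a marking does not change $\sfF$. Declaring a further section $p$ to be a marking multiplies $\sfF$ by $u+\xi_p$. Tensoring $L$ with $\pi^*M$ substitutes $u+c_1(M)$ for $u$, and this substitution commutes with $[\,\cdot\,]_-$.
\item If $C$ is glued from families $C_v$, whose markings include the glued points, then $\sfF(C,L)=\prod_v\sfF(C_v,L)$.
\item For a Cartier divisor $\alpha$ on $C$, the series $\sfF(C,L(s\alpha))$ is polynomial in $s\in\mathbb Z$ in each codimension, and
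\[
\partial_u\sfF=\sfF\cdot\pi_*\frac{K}{u+\xi+s\alpha},\qquad \partial_s\sfF=\sfF\cdot\pi_*\frac{K\alpha}{u+\xi+s\alpha}.
\]
\item For a projective family, $\sfF=e_u\big(R\pi_*(L\otimes\omega_\pi(p_1+\dots+p_m))-R\pi_*L\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1)--(3) follow from the definition, since $p_i^*K=0$, $\pi_*K=2g-2+m$, and $K$ restricts to the class $K$ of each $C_v$.

For (4) we may work over the variety $H$ of Lemma~\ref{lem:models}(2). Let first $m=0$. The relative Todd class is $K/(e^K-1)$ plus a class supported on the nodes~\cite[Section~5]{Mum}, and $K$ vanishes on the nodes. So Grothendieck--Riemann--Roch gives
\[
\operatorname{ch}\big(R\pi_*(L\otimes\omega_\pi)-R\pi_*L\big)=\pi_*\Big(e^\xi(e^K-1)\frac K{e^K-1}\Big)=\pi_*(Ke^\xi).
\]
Thus $\operatorname{ch}_r=\eta_r/r!$, and the total Chern class is $\exp\sum_r(-1)^{r-1}\eta_r/r$. A marking $p$ adds $p^*L$ to the class in $K$-theory, in agreement with (1).
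\end{proof}

The use of small stability conditions to write the double ramification cycle as a Chern class comes from~\cite{HKP}; see also~\cite{HMPPS,CH}. We combine it with Serre duality.

\begin{lemma}\label{lem:small}
Let $L$ be a small line bundle on a projective family.
\begin{enumerate}
\item If $m\ge2$, then $[\sfF]_-=0$.
\item Let $m=0$, and let $L$ be trivialized along a section $p$ in the smooth locus. Then $\DR(L)=c_g(R^1\pi_*L(-p))$ and $[\sfF]_-=u^{-2}\,\DR(L)\lambda_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a nonzero section of $L$ on a fibre, and let $Z$ be the union of the components on which it is not identically zero. Then $k_Z\le\deg L|_Z\le k_Z/2$. So $Z$ is the whole fibre, and since $\deg L=0$ the section vanishes nowhere. In particular, $L(-p)$ has no sections on any fibre, and $V_p(L)\coloneqq R^1\pi_*L(-p)$ is a vector bundle of rank $g$ that commutes with base change. The same holds for $L^{-1}$, and Serre duality gives $R\pi_*(L\otimes\omega_\pi(p))=V_p(L^{-1})^\vee$.

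(1) By Lemma~\ref{lem:F}(1) and (4),
\[
\sfF(C,L)=\sfF(C,L(-p_1))=e_u\big(V_{p_1}(L)\big)\,e_u\big(V_{p_2}(L^{-1})^\vee\big)\prod_{i\ge3}(u+\xi_{p_i}),
\]
which is a polynomial in $u$.

(2) Put $V=V_p(L)$ and $V'=V_p(L^{-1})$. The connecting map $\cO=p^*L\to V$ is a section of $V$. It vanishes over a subscheme of $S$ exactly when the trivialization along $p$ extends there to a section of $L$, that is, to a trivialization of $L$. On the stack of small line bundles trivialized along $p$, its zero scheme is thus the section $L=\cO$. This is smooth of codimension $g$, and smooth curves are dense in it. Hence $c_g(V)=\DR(L)$, and likewise $c_g(V')=\DR(L)$.

Both Chern classes are represented by cycles on the locus where $L$ is trivial, and there $V\cong V'\cong\mathbb E^\vee$. Therefore
\begin{gather*}
c_g(V)c_g(V'^\vee)=\DR(L)\lambda_g,\\
c_g(V)c_{g-1}(V'^\vee)+c_{g-1}(V)c_g(V'^\vee)=\DR(L)\lambda_{g-1}-\DR(L)\lambda_{g-1}=0.
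\end{gather*}
These are the coefficients of $u^{-2}$ and $u^{-1}$ in $\sfF=u^{-2}e_u(V)e_u(V'^\vee)$.
\end{proof}

\subsection{Neutral line bundles}
We now show that $[\sfF]_-$ does not change when a neutral line bundle is twisted to a small one.

\begin{proposition}\label{prop:neutral}
For a neutral family the following hold.
\begin{enumerate}
\item If $m\ge2$, then $[\sfF]_-=0$.
\item If $m=0$ and $p$ is a section in the smooth locus, then $[\sfF]_-=\DR(L)\lambda_g/(u+\xi_p)^2$.
\item If $m=1$, then $[\sfF]_-=\sfP$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (3) follows from (2). Indeed, $L(-dp)$ is neutral on the unmarked curve, and by Lemma~\ref{lem:F}(1) the series of $(C,p,L)$ is $u+\xi_p+d\psi_p$ times the series of the unmarked family $(C,L(-dp))$. We prove (1) and (2).

\emph{Reduction.} By Lemma~\ref{lem:models}(1) and (2), we may assume that $S$ is a smooth quasi-projective variety and the generic fibre is smooth. In case (1) we twist by a multiple of $p_1$ to make $\deg L=0$. By Lemma~\ref{lem:models}(3), we may further assume that the family is projective and that $L'=L(\alpha)$ is small, for a Cartier divisor $\alpha$ that misses the generic fibre. In case (2) we tensor $L$ and $L'$ with line bundles from $S$ to trivialize them along $p$. We choose their isomorphism on the generic fibre to respect the trivializations, so that $p^*\alpha=0$ as a divisor. Since $L$ and $L'$ are neutral, so is $L_s\coloneqq L(s\alpha)$ for every $s\in\mathbb Z$.

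\emph{The divisor $\alpha$.} Each component of $\alpha$ dominates a prime divisor $D\subset S$. Fix such a $D$, and let $\Gamma$ be the dual graph of the geometric generic fibre over it. Gluing maps are finite, so there is a finite cover $\nu\colon D'\to D$ by a variety over which $C$ is glued according to $\Gamma$ from families $C_v$. Let $n_v$ be the multiplicity of $\alpha$ along the image of $C_v$. Then $\sum_vn_v[C_v]$ pushes forward to $\deg\nu$ times the part of $\alpha$ that dominates $D$.

At the generic point of $D$, the node $e$ has an \'etale local equation $xy=t^{\tau_e}$, where $t$ is a uniformizer of $\cO_{S,D}$, and
\[
\deg\cO(\alpha)|_{C_v}=\sum_{e=\{v,w\}}\frac{n_w-n_v}{\tau_e}.
\]
Call an edge of $\Gamma$ a \emph{tail edge} if it cuts off a tail. Sum the last formula over the vertices of this tail. As $\cO(\alpha)$ is neutral, we get $n_v=n_w$ for every tail edge $\{v,w\}$.

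Now cut all the edges of $\Gamma$ that are not tail edges, and call the connected pieces \emph{blocks}. On a block $Y$ the numbers $n_v$ have a common value $n_Y$. Each block defines a family $C_Y$ over $D'$, marked by its legs and by the halves of cut edges that it contains. A tail of a fibre of $C_Y$ is a tail of the corresponding fibre of $C$, so $L_s$ is neutral on $C_Y$.

No block has exactly one marking. If that marking were a leg, we would have $m=1$, and if it were half of a cut edge, that edge would be a tail edge. A block without markings occurs only if $m=0$ and the block is all of $\Gamma$. Then $n_Y=0$ because $p^*\alpha=0$, contrary to the choice of $D$. Hence \emph{every block has at least two markings}. For $m=0$ all separating edges are tail edges, so in this case $\Gamma$ is not a tree.

\emph{The derivative.} By Lemma~\ref{lem:F}(2) and (3) and the projection formula,
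\begin{equation}\label{eq:derivative}
\partial_s\sfF(C,L_s)\cap[S]=\sum_D\frac1{\deg\nu}\,\nu_*\bigg(\sum_Yn_Y\,\partial_u\sfF(C_Y,L_s)\prod_{Y'\ne Y}\sfF(C_{Y'},L_s)\cap[D']\bigg).
\end{equation}
We prove (1) by induction on the codimension $c\ge0$, for all $g$ and all $m\ge2$ at once. Assume that $[\sfF]_-$ vanishes in codimension less than $c$ for all neutral families with at least two markings. This applies to every $C_Y$. Since $D$ has codimension one in $S$, equation~\eqref{eq:derivative} shows that $\partial_s[\sfF(C,L_s)]_-$ vanishes in codimension $c$ for every integer $s$. By polynomiality, the codimension $c$ part of $[\sfF(C,L_s)]_-$ is independent of $s$. It is zero at $s=1$ by Lemma~\ref{lem:small}(1), hence also at $s=0$.

In case (2), equation~\eqref{eq:derivative} and part (1) show in the same way that $[\sfF(C,L_s)]_-$ is independent of $s$. By Lemma~\ref{lem:small}(2) it equals $u^{-2}\DR(L')\lambda_g$. The bundles $L$ and $L'$ agree away from the divisors $D$, so $\DR(L')-\DR(L)$ is represented by a cycle on their union. Over each $D'$, the residue at a nonseparating node is a surjection $\mathbb E\to\cO$. Thus $\lambda_g$ annihilates this cycle, and $\DR(L')\lambda_g=\DR(L)\lambda_g$.
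\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneterm}]
By Lemma~\ref{lem:models}(1) we may assume that the smooth locus has a section. Take the coefficients of $u^{-2}$ and $u^{-1}$ in Proposition~\ref{prop:neutral}(2).
\end{proof}

\subsection{Twisting by tails}
Here we prove Theorem~\ref{thm:master}. Let $m\ge1$. For a star $T$ with one edge, write the curve over $\Pic_T$ as $C'\cup C''$, where $C''$ is the tail, and put $a_T\coloneqq\deg L|_{C''}$. On the universal curve over $\Pic_{g,m}$, which is smooth, consider the divisor
\[
\alpha\coloneqq\sum_Ta_T\,[C''].
\]
It is disjoint from the markings. Locally on the base it has one summand for each tail of the fibre. The twist by a tail lowers the degree on that tail by one and preserves the degree on every other tail. So if $L$ has degree $a$ on a tail, then $L_s\coloneqq L(s\alpha)$ has degree $(1-s)a$ on it. In particular, $L_1$ is neutral.

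Put $\sfR\coloneqq\Xi-\sfP$ if $m=1$, and $\sfR\coloneqq\Xi$ if $m\ge2$. We have to prove that $[\sfR]_-=0$.

\begin{lemma}\label{lem:flow}
The series $\sfR(C,L_s)$ is polynomial in $s\in\mathbb Z$ in each codimension, and
\begin{equation}\label{eq:flow}
\partial_s\sfR(C,L_s)=\sum_Ta_T\,j_{T*}\big(\sfR(C',L_s)\,\partial_u\sfR(C'',L_s)\big),
\end{equation}
where $T$ runs over the stars with one edge.
\end{lemma}

\begin{proof}
We index the terms of $\Xi(C,L_s)$ by the degrees of $L$. We also number the edges of each star, which replaces $1/|\Aut T|$ by $1/k!$ for a star with $k$ edges.

Fix such a star, with root family $C_0$ and leaves $C_1,\dots,C_k$. Let $q_i\in C_0$ and $q_i'\in C_i$ be the branches of the $i$-th node, and put $a_i=\deg L|_{C_i}$. Let $f$ run over the ways to split the root vertex in two, $C_0=C_0'\cup C_0''$, with $p_1,\dots,p_m$ on $C_0'$. Write $j_f$ for the corresponding boundary map, $I_f$ for the set of $i$ with $q_i\in C_0''$, and $a_f$ for the degree of $L$ on the tail $C_0''\cup\bigcup_{i\in I_f}C_i$.

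Every tail of $C$ is a leaf, or a tail of a leaf, or is given by some $f$. Consequently,
\begin{equation}\label{eq:restriction}
\alpha|_{C_0}=\sum_ia_i[q_i]+\sum_fa_f[C_0''],\qquad \cO(\alpha)|_{C_i}\cong\cO(\alpha_i-a_iq_i')\otimes\pi^*M_i,
\end{equation}
where $\alpha_i$ is the divisor $\alpha$ of the family $(C_i,q_i',L)$ and $M_i$ is a line bundle on the base. The first formula gives
\[
q_i^*\alpha=h_i-a_i\psi_{q_i},\qquad\text{where}\quad h_i\coloneqq\sum_{f:\ i\in I_f}a_f\,j_{f*}1.
\]
By the second formula and the invariance properties of $\DR$, the numerator $\sfD_i$ of $\sfP(C_i,L_s)$ is independent of $s$. So the factor of the $i$-th edge in~\eqref{eq:Xi}, evaluated on $L_s$, is
\[
E_i=\frac{-(1-s)a_i\,\sfD_i}{(u+x_i)(u+y_i)},
\]
where
\[
x_i=\xi_{q_i}-a_i\psi_{q_i}+sh_i,\qquad y_i=x_i+(1-s)a_i(\psi_{q_i}+\psi_{q_i'}),
\]
and $\sfP(C_i,L_s)=\sfD_i/(u+y_i)$. This shows that $\Xi(C,L_s)$ is polynomial in $s$ in each codimension. Differentiating, we get
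\begin{equation}\label{eq:dE}
\partial_sE_i=h_i\,\partial_uE_i+\frac{a_i\sfD_i}{(u+y_i)^2}=h_i\,\partial_uE_i-a_i\,\partial_u\sfP(C_i,L_s).
\end{equation}
On $C_0$ we have $q_i^*K=0$. Hence Lemma~\ref{lem:F} and~\eqref{eq:restriction} give
\begin{equation}\label{eq:dF}
\partial_s\sfF(C_0,L_s)=\sum_fa_f\,j_{f*}\big(\sfF(C_0',L_s)\,\partial_u\sfF(C_0'',L_s)\big).
\end{equation}
By~\eqref{eq:dE}, \eqref{eq:dF} and the Leibniz rule, the $s$-derivative of $\sfF(C_0,L_s)\prod_iE_i$ equals
\begin{multline*}
\sum_fa_f\,j_{f*}\bigg(\Big(\sfF(C_0',L_s)\prod_{i\notin I_f}E_i\Big)\,\partial_u\Big(\sfF(C_0'',L_s)\prod_{i\in I_f}E_i\Big)\bigg)\\
-\sum_ia_i\Big(\sfF(C_0,L_s)\prod_{l\ne i}E_l\Big)\,\partial_u\sfP(C_i,L_s).
\end{multline*}

Now push forward and sum over all stars. A star with a splitting $f$ is the same as a decomposition $C=C'\cup C''$ with a star for $C'$ and a star for $C''$. The choices of $I_f$ of a given size turn $1/k!$ into the product of the weights of these two stars. So the first line contributes $\sum_Ta_Tj_{T*}\big(\Xi(C',L_s)\,\partial_u\Xi(C'',L_s)\big)$. A star with a chosen leaf is the same as a decomposition $C=C'\cup C''$ with a star for $C'$. So the second line contributes $-\sum_Ta_Tj_{T*}\big(\Xi(C',L_s)\,\partial_u\sfP(C'',L_s)\big)$.

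Since $C'$ has $m+1\ge2$ markings and $C''$ has one, the total is the right-hand side of~\eqref{eq:flow}. Finally, for $m=1$ the series $\sfP(C,L_s)$ is independent of $s$, so in all cases $\partial_s\sfR=\partial_s\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Assume by induction that $[\sfR]_-$ vanishes in codimension less than $c$ for all $g$ and all $m\ge1$. The maps $j_{T*}$ in~\eqref{eq:flow} raise the codimension by one. Hence the codimension $c$ part of $[\sfR(C,L_s)]_-$ is a polynomial in $s$ whose derivative vanishes at all integers, so it is constant. At $s=1$ all the factors $E_i$ vanish, and $\Xi(C,L_1)=\sfF(C,L_1)$. Since $L_1$ is neutral, Proposition~\ref{prop:neutral} gives $[\sfR(C,L_1)]_-=0$. Setting $s=0$ completes the induction.
\end{proof}

\subsection{From stars to trees}\label{sec:trees}
We prove Corollary~\ref{cor:all}. Theorem~\ref{thm:main} is its case $m=1$, $c=2g$.

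Let $\sfQ$ be the sum~\eqref{eq:B} in which equality at the root is no longer required in~\eqref{eq:ineq}, and in which a term of codimension $c$ is multiplied by $u^{2g-1-c}$. Let $\Xi_{\sfQ}$ be the sum~\eqref{eq:Xi} with $\sfQ$ in place of $\sfP$. For the root $v$ of a star of type $(g,m)$ we have
\[
\sfF(C_0,L)\prod_e\frac1{u+\xi_e-a(e)\psi_e}=\sum_{r\ge0}\Psi(v)_r\,u^{2g_v-2+m-r}.
\]
A rooted tree is a star with a rooted tree inserted at each leaf. Therefore $\Xi_{\sfQ}$ is the sum~\eqref{eq:B} over the trees of type $(g,m)$, with~\eqref{eq:ineq} imposed at the non-root vertices only, and with a term of codimension $c$ multiplied by $u^{2g-2+m-c}$.

For $m=1$, inequality~\eqref{eq:ineq} at the root says that this power of $u$ is negative. Thus $\sfQ=[\Xi_{\sfQ}]_-$. This recursion has a unique solution, because the codimension $c$ part of its right-hand side involves $\sfQ$ only in codimension less than $c$. By Theorem~\ref{thm:master}, $\sfP$ is a solution. So $\sfQ=\sfP$, and $\Xi_{\sfQ}=\Xi$ for all $m$. The corollary now follows by taking the coefficient of $u^{2g-2+m-c}$ in Theorem~\ref{thm:master}.\qed

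\subsection{Two test families}
Here we prove Theorem~\ref{thm:sharp}. Let $g\ge3$ and $1\le r\le g-1$. We glue $g-1$ curves in a cycle, let $r$ of them vary over complete curves $X_1,\dots,X_r$, and keep the others fixed and smooth. We do this in two ways.
\begin{itemize}
\item[(I)] The curves are rational with four points, two of which are glued to the next curve and two to the previous one. Here $X_i=\oM_{0,4}$.
\item[(II)] The curves have genus one and two points, glued to the next and to the previous curve. Here $X_i$ is a smooth curve covering the closure in $\oM_{1,2}$ of the locus where the two points differ by a point of order two. This closure misses the divisor of curves with a separating node.
\end{itemize}
In both cases we get a map $X_1\times\dots\times X_r\to\oM_g$ whose image lies in the open set $U$ of curves without separating nodes.

Kappa classes are additive under gluing. So on both families $\kappa_i=0$ for $i\ge2$, and $\kappa_1^r$ has positive degree. A tree class of codimension $r$ on $\oM_g$ is a polynomial in kappa classes over $U$. It therefore restricts to $b\kappa_1^r$ on both families, \emph{with the same constant~$b$}. On (I) we have $\lambda_i=0$ for $i\ge1$. On (II) we have $c(\mathbb E)=\prod_{i=1}^r(1+\ell_i)$ and $\kappa_1=2\sum\ell_i$, where $\ell_i$ is the class $\lambda_1$ on $X_i$, which has positive degree. Hence on (II)
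\begin{equation}\label{eq:test}
\deg\lambda_r>0,\qquad\lambda_{r-1}\kappa_1=2r\lambda_r,\qquad\kappa_1^r=2^rr!\,\lambda_r.
\end{equation}
In particular, $\lambda_r$ is not a tree class on $\oM_g$.

Tree classes are preserved by multiplication by psi classes and by push-forward along forgetful maps. The Abel--Jacobi map $C^g\to\operatorname{Jac}C$ has degree $g!$. So forgetting the first $g$ points sends $\DR_g(1,\dots,1,-g)\lambda_j$ to $g!\,\lambda_j$ on $\oM_{g,1}$. Multiplying by $\psi_1$ and forgetting the last point gives a nonzero multiple of $\lambda_j$ on $\oM_g$. This proves the claim for $1\le j\le g-1$.

It remains to treat $\DR_g(1,-1)$. Over the preimage of $U$ in $\oM_{g,2}$, no node separates $p_1$ from $p_2$, so $\cO(p_1-p_2)$ is small. It becomes trivial along $p_1$ after tensoring with the cotangent line $\mathbb L_1$. By Lemma~\ref{lem:small}(2), on this open set
\[
\DR_g(1,-1)=c_g(\mathbb E^\vee\otimes\mathbb L_1)=\sum_{i=0}^g(-1)^i\lambda_i\psi_1^{g-i}.
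\]
Put $r=g-2$. The push-forward of this class to $U$ is $\gamma=\sum_{i=0}^r(-1)^i\lambda_i\kappa_{r-i}$, where $\kappa_0=2g-2$. On the test families,
\[
\gamma=(-1)^r\big((2g-2)\lambda_r-\lambda_{r-1}\kappa_1\big).
\]
On (I) this is $b\kappa_1^r$ with $b=1$ if $r=1$, and with $b=0$ if $r\ge2$. On (II), by~\eqref{eq:test}, it is $b\kappa_1^r$ with $b=(-1)^r2^{1-r}/r!$. The two constants differ, so $\DR_g(1,-1)$ is not a tree class.\qed

\begin{thebibliography}{99}

\bibitem{BHPSS} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt and R.~Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. \textbf{230} (2023), 205--319. Numbering as in arXiv:2004.08676.

\bibitem{BLS} X.~Blot, D.~Lewa\'nski and S.~Shadrin, \emph{On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

\bibitem{BR} X.~Blot and P.~Rossi, \emph{Meromorphic differentials, twisted DR cycles and quantum integrable hierarchies}, arXiv:2408.13806.

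\bibitem{BRS} X.~Blot, P.~Rossi and A.~Sauvaget, \emph{Meromorphic differentials and twisted DR hierarchies for the Hodge CohFT}, arXiv:2508.09899.

\bibitem{BSS} X.~Blot, A.~Sauvaget and S.~Shadrin, \emph{The master relation for polynomiality and equivalences of integrable systems}, arXiv:2406.16632.

\bibitem{Bur} A.~Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. \textbf{336} (2015), 1085--1107.

\bibitem{BGR} A.~Buryak, J.~Gu\'er\'e and P.~Rossi, \emph{DR/DZ equivalence conjecture and tautological relations}, Geom. Topol. \textbf{23} (2019), 3537--3600.

\bibitem{BHIS} A.~Buryak, F.~Hern\'andez Iglesias and S.~Shadrin, \emph{A conjectural formula for $\DR_g(a,-a)\lambda_g$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~8.

\bibitem{BS} A.~Buryak and S.~Shadrin, \emph{Tautological relations and integrable systems}, arXiv:2210.07552.

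\bibitem{CH} A.~Chiodo and D.~Holmes, \emph{The Hodge-Double-Ramification conjecture and Mumford's formula on the universal Picard stack}, arXiv:2407.09086.

\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. \textbf{165} (2007), 15--53.

\bibitem{Est} E.~Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3045--3095.

\bibitem{Gub} D.~Gubarevich, \emph{A conjectural formula for $\lambda_g\DR_g(a,-a)$ is true in Gorenstein quotient}, arXiv:2204.05396.

\bibitem{HKP} D.~Holmes, J.~L.~Kass and N.~Pagani, \emph{Extending the double ramification cycle using Jacobians}, Eur. J. Math. \textbf{4} (2018), 1087--1099.

\bibitem{HMPPS} D.~Holmes, S.~Molcho, R.~Pandharipande, A.~Pixton and J.~Schmitt, \emph{Logarithmic double ramification cycles}, arXiv:2207.06778.

\bibitem{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Double ramification cycles with target varieties}, arXiv:1812.10136.

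\bibitem{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{83} (1996), 51--93.

\bibitem{KP} J.~L.~Kass and N.~Pagani, \emph{The stability space of compactified universal Jacobians}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4851--4887.

\bibitem{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and Geometry, Vol.~II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 271--328.

\bibitem{PS} G.~Politopoulos and A.~Sauvaget, \emph{Computation of $\lambda$-classes via strata of differentials}, arXiv:2206.00358.

\end{thebibliography}

\end{document}
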